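\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,cite}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\J}{\mathfrak{J}}
\newcommand{\FTS}{\mathfrak{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
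\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\alg}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}

\title{Classification of the Cubic Jordan Algebras and\\
Freudenthal Triple Systems of Calabi--Yau Threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all Euclidean cubic Jordan algebras whose norm is the intersection
form of a Calabi--Yau threefold. They are the \emph{reducible} algebras $\R$ and
$\R\oplus\Gamma_{1,n-1}$ with $1\le n\le 10$. In particular, none of the four
magic supergravities, the octonionic one included, is a Calabi--Yau
compactification of M-theory or, at large volume, of type IIA string theory. If
$\Q$-factorial canonical singularities are allowed, exactly one irreducible
example appears, the orbifold $T^6/\Z_3$.
\end{abstract}

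\tableofcontents

\section{Introduction}

The aim of this work is to decide which cubic Jordan algebras, and hence which of
the associated Freudenthal triple systems (FTS), are produced by Calabi--Yau
threefolds. As in the orbit classification of Borsten, Duff, Ferrara, Marrani and
Rubens \cite{BDFMR}, an algebra is called \emph{reducible} if its cubic norm
factorises, and \emph{irreducible} otherwise. Eleven-dimensional supergravity on a
Calabi--Yau threefold $X$ gives an $\mathcal N=2$ theory in $D=5$ whose vector
couplings are fixed by the intersection form on $H^2(X,\R)$ \cite{CCDF}. The
theories for which this form is a Jordan norm were found by G\"unaydin, Sierra and
Townsend \cite{GST1,GST2}. They consist of an infinite reducible series and four
irreducible, or ``magic'', models. The Enriques threefold \cite{FHSV} gives a
member of the series, and some magic models have non-geometric string
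constructions \cite{SV,DJK}. Whether a magic model, above all the octonionic one,
comes from a Calabi--Yau threefold has remained open \cite{BF,GSS,GK}. Strategies
for finding such a threefold with $h^{1,1}=h^{2,1}=27$ are described in \cite{GK}.

We prove that no Calabi--Yau threefold has a magic intersection form. We also
prove that the reducible series stops at the Enriques value $h^{1,1}=11$, and that
every smaller value occurs. No assumption is made on $h^{2,1}$, the fundamental
group, the K\"ahler cone, or the integral structure of the cubic form. The idea of
constraining a threefold through its cubic form, second Chern class and rigid
surfaces is due to Wilson \cite{W89,W92,W21,W20}, and the last two of these papers
are the closest to ours in method.\medskip

The plan of the paper is the following. The Jordan algebra of a threefold is
defined in Section~\ref{sec:constr}. Orbit representatives are used in
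Section~\ref{sec:prime} to locate the classes of irreducible surfaces, and
Section~\ref{sec:vol} compares the volume of a divisor with its cubic norm. The
irreducible algebras are treated in Section~\ref{sec:irr}.
Theorem~\ref{thm:cone} shows that a magic intersection form determines the whole
ample cone, and Theorem~\ref{thm:magic} deduces that the only Calabi--Yau example
is a singular orbifold.

The reducible algebras occupy Section~\ref{sec:red}. Explicit threefolds are given
in Section~\ref{sec:examples}. After preparations in Sections~\ref{sec:rigid}
and~\ref{sec:fib}, the bound $h^{1,1}\le 11$ is proved in
Theorem~\ref{thm:bound}. The complete classification is Theorem~\ref{thm:main},
which is followed by its consequences for the FTS.

\section{Cubic Jordan Algebras of Threefolds}

\subsection{Construction}\label{sec:constr}

A \emph{threefold} $X$ is a normal, $\Q$-factorial, complex projective variety of
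dimension three. We write $N^1(X)$ for the real vector space of numerical classes
of divisors. It contains the cones
\[
\Amp(X)\subset\Nef(X)\subset\Mov(X)\subset\Eff(X),
\]
of which the last three are taken closed. Here $\Eff(X)$ is generated by the
effective divisors, and $\Mov(X)$ by those whose linear systems have no fixed
component. Classes in $\Mov(X)$ are called \emph{movable}, and classes in the
interior of $\Eff(X)$ are called \emph{big}. A rational class is \emph{effective}
if it contains an effective $\Q$-divisor. The volume
$\vol(D)=\lim 6h^0(mD)/m^3$ extends to a continuous function on $N^1(X)$,
homogeneous of degree three. It is positive exactly on the big classes and equals
$D^3$ on $\Nef(X)$. For these facts and the standard vanishing theorems see
\cite{Laz}.

\begin{definition}[Calabi--Yau threefold]
A \emph{Calabi--Yau variety} is a threefold with canonical singularities such that
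$K_X\sim0$ and $H^1(X,\cO_X)=0$. A \emph{Calabi--Yau threefold} is a smooth
Calabi--Yau variety.
\end{definition}

On a Calabi--Yau threefold $H^2(X,\cO_X)=0$, so $N^1(X)=H^2(X,\R)$. Numerical and
$\Q$-linear equivalence of $\Q$-divisors agree.

\begin{definition}[Jordan cubic norm]
Let $N$ be a real cubic form, with polarisation $N(A,B,C)$, and let $N(c)=1$. Put
\[
\Tr(A,B)=9N(c,c,A)N(c,c,B)-6N(A,B,c).
\]
We call $N$ \emph{Jordan} if this form is non-degenerate and the map $\sharp$
given by $\Tr(A^\sharp,B)=3N(A,A,B)$ obeys $A^{\sharp\sharp}=N(A)A$.
\end{definition}

Such a norm defines a cubic Jordan algebra $\J$ with unit $c$. The Jordan property
does not depend on the base point, and changing $c$ replaces $\J$ by an isotope
\cite{McC}.

\begin{definition}[Realisation]
A threefold $X$ \emph{realises} $\J$ if there is a real linear isomorphism
$N^1(X)\cong\J$ under which $D^3=N(D)$.
\end{definition}

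Given a realisation, we always take the base point to be an ample class. The Hodge
index theorem then makes the trace form positive definite, so $\J$ is Euclidean.
The Euclidean cubic Jordan algebras are the following \cite{GST2,FK}.
\begin{enumerate}
\item $\J_\R=\R$, with $N(s)=s^3$.
\item The spin factors $\J_{1,n-1}=\R\oplus\Gamma_{1,n-1}$ for $n\ge1$, with
\begin{equation}\label{eq:spin}
N(s;t)=s\,Q(t),\qquad Q(t)=\langle t,t\rangle\ \text{ of signature }(1,n-1).
\end{equation}
\item The algebras $\J_3^\alg$ of $3\times3$ Hermitian matrices over
$\alg=\R,\C,\mathbb H,\mathbb O$, with
\begin{equation}\label{eq:det}
N=x_1x_2x_3-\textstyle\sum_i x_i|z_i|^2+2\,\mathrm{Re}(z_1z_2z_3),
\qquad x_i\in\R,\ z_i\in\alg .
\end{equation}
\end{enumerate}
Only those in the third family are irreducible.

Let $\cC$ be the connected component of $\{N\neq0\}$ containing the unit. It is an
open convex cone. For $\J_3^\alg$ it consists of the positive definite matrices.
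For $\J_{1,n-1}$ it is $\{s>0,\ t\in L^+\}$, where $L^+$ is the open future cone of
$Q$. The ample cone is connected and $D^3>0$ on it, so
\begin{equation}
\Amp(X)\subset\cC .
\end{equation}

\subsection{Orbits of Prime Divisors}\label{sec:prime}

\begin{definition}[Quadratic form of a class]
For $E\in N^1(X)$ put $q_E(D)=E\cdot D^2$.
\end{definition}

Thus $3q_E$ is the derivative of $N$ in the direction $E$. If $E$ is a prime
divisor, $q_E$ is pulled back from the intersection form on a resolution of $E$.
By the Hodge index theorem it then has at most one positive eigenvalue. It is also
positive on ample classes.

\begin{lemma}\label{lem:prime}
Let a threefold $X$ realise $\J$, and let $E$ be a prime divisor on $X$.
\begin{enumerate}
\item[(i)] If $\J=\J_3^\alg$, then $E\in\overline{\cC}$.
\item[(ii)] If $\J=\J_{1,n-1}$ with $n\ge3$, and $E=(a;e)$, then $a\ge0$ and
$E^3\ge0$. Moreover $\rk q_E\ge n$ if $a>0$, and $\rk q_E=2$ if $a=0$.
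\end{enumerate}
\end{lemma}

\begin{proof}
(i) An automorphism of $\J$ brings $E$ to the form
$\mathrm{diag}(\lambda_1,\lambda_2,\lambda_3)$ \cite{FK}. By \eqref{eq:det},
\[
3q_E=\lambda_1x_2x_3+\lambda_2x_3x_1+\lambda_3x_1x_2
-\textstyle\sum_i\lambda_i|z_i|^2 .
\]
Consider the plane on which $x_3=-x_2$, $z_1$ is real and all other coordinates
vanish. There $3q_E=-\lambda_1(x_2^2+z_1^2)$. Hence $\lambda_1\ge0$, and likewise
$\lambda_2,\lambda_3\ge0$.

(ii) By \eqref{eq:spin},
\begin{equation}\label{eq:qE}
3q_E(s;t)=aQ(t)+2s\langle e,t\rangle .
\end{equation}
If $a<0$, there are $n-1\ge2$ positive eigenvalues on $\{s=0\}$, which is
impossible. If $a=0$, then $E^3=0$ and $e\ne0$, so the rank is two. If $a>0$, then
\[
3q_E=aQ(t+se/a)-s^2Q(e)/a .
\]
The first term has rank $n$ and one positive eigenvalue. Therefore $Q(e)\ge0$ and
$E^3=aQ(e)\ge0$.
\end{proof}

\subsection{Volumes of Movable Classes}\label{sec:vol}

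In this subsection $X$ is any threefold. We use two known results.

\begin{lemma}[Boucksom--Favre--Jonsson \cite{BFJ};
de Fernex--K\"uronya--Lazarsfeld \cite{dFKL}]\label{lem:known}\leavevmode
\begin{enumerate}
\item[(i)] The volume is continuously differentiable on the cone of big classes.
\item[(ii)] Let $U\subset N^1(X)$ be open. Suppose that $h^i(X,mD)=o(m^3)$ for all
$i>0$ and all Cartier divisors $D$ with a positive multiple in $U$. Then
$U\subset\Amp(X)$.
\end{enumerate}
\end{lemma}

For singular $X$, part (i) follows by pulling back to a resolution.

\begin{definition}[Volume defect]
Put $\delta(D)=\vol(D)-D^3$.
\end{definition}

\begin{lemma}\label{lem:defect}
Let $D$ be movable.
\begin{enumerate}
\item[(i)] For every nef class $A$ we have $0\le\delta(D+A)\le\delta(D)$.
\item[(ii)] If $D$ is not big and $D^3\ge0$, then $D^3=0$ and $D$ is nef.
\end{enumerate}
\end{lemma}

\begin{proof}
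(i) First let $D$ be a Cartier divisor in the interior of $\Mov(X)$. A multiple of
$D$ is numerically $M+A_0$, where $A_0$ is ample and $|M|$ has base locus of
dimension at most one. Let $S$ be a general member of any very ample linear system.
Then $M|_S$ has finite base locus, so it is nef and $D|_S$ is ample. Fujita
vanishing gives $m_0$ such that
\[
H^i(S,mD+jS)=0\qquad(i>0,\ m\ge m_0,\ j\ge0).
\]
Hence, for $m\ge m_0$, the maps
\[
H^i(X,mD+jS)\longrightarrow H^i(X,mD+(j+1)S)
\]
are surjective for $i=1$ and bijective for $i\ge2$. By Serre vanishing the groups
with $i\ge2$ are all zero. Asymptotic Riemann--Roch now gives
\begin{equation}\label{eq:h1}
h^1(X,mD)=\tfrac16\delta(D)m^3+o(m^3),\qquad
h^2(X,mD)=h^3(X,mD)=0\quad(m\gg0).
\end{equation}
Thus $\delta(D)\ge0$. Since $h^1(X,mD+jS)$ does not increase with $j$, we also get
$\delta(D+rS)\le\delta(D)$ for rational $r>0$. Homogeneity and continuity give (i)
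in general.

(ii) Here $0\le\delta(D)=-D^3\le0$. By (i), $\delta$ vanishes on the open set
$U=D+\Amp(X)$, which lies in the interior of $\Mov(X)$. By \eqref{eq:h1} and
Lemma~\ref{lem:known}(ii), all classes in $U$ are ample. So $D$ is nef.
\end{proof}

\begin{lemma}\label{lem:movable}
Let $E$ be a prime divisor and $H$ a rational ample class. If
$E\cdot(H+\tau E)^2>0$ for all $\tau\ge0$, then $E$ is movable.
\end{lemma}

\begin{proof}
After scaling we may take $H$ very ample. Suppose that $E$ is not movable. Then
there is a largest $\tau_0$ for which $H+\tau_0E$ is movable, and $\tau_0>0$. Put
$v(\tau)=\vol(H+\tau E)$. These classes are big for $\tau\ge0$, so $v$ is
differentiable at $\tau_0$.

Let $m>0$ and $k>m\tau_0$ be integers. The base locus of $|mH+kE|$ lies in $E$, and
the class is not movable. So $E$ is a fixed component. It follows that
$h^0(mH+kE)$ is independent of $k>m\tau_0$. Hence $v$ is constant on
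$[\tau_0,\infty)$, and $v'(\tau_0)=0$.

On the other hand, for $0<\tau<\tau_0$,
\[
H+\tau E=\frac{\tau}{\tau_0}(H+\tau_0E)+\Big(1-\frac{\tau}{\tau_0}\Big)H .
\]
Lemma~\ref{lem:defect}(i) gives
$\delta(H+\tau E)\le(\tau/\tau_0)^3\delta(H+\tau_0E)\le\delta(H+\tau_0E)$.
Therefore
\[
v(\tau_0)-v(\tau)\ge(H+\tau_0E)^3-(H+\tau E)^3 .
\]
This yields $v'(\tau_0)\ge3E\cdot(H+\tau_0E)^2>0$, a contradiction.
\end{proof}

\section{Realisations of Irreducible Cubic Jordan Algebras}\label{sec:irr}

\subsection{The Ample Cone}

The ample cone of a threefold is usually much smaller than the region allowed by
its cubic form. For the magic norms the two coincide, whatever the canonical class.

\begin{theorem}\label{thm:cone}
If a threefold $X$ realises $\J_3^\alg$, then $\Nef(X)=\Eff(X)=\overline{\cC}$.
\end{theorem}

\begin{proof}
Let $E$ be a prime divisor and $H$ a rational ample class. By
Lemma~\ref{lem:prime}(i), $E$ is a non-zero element of $\overline{\cC}$. For
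$\tau\ge0$ the class $D=H+\tau E$ therefore lies in $\cC$, and so does its adjoint
$D^\sharp$. The cone $\cC$ is self-dual, so
\[
3E\cdot D^2=\Tr(D^\sharp,E)>0 .
\]
By Lemma~\ref{lem:movable}, $E$ is movable. Thus
$\Eff(X)=\Mov(X)\subset\overline{\cC}$.

A class $D$ on the boundary of $\Eff(X)$ is consequently movable, not big, and has
$D^3\ge0$. By Lemma~\ref{lem:defect}(ii) it is nef and $D^3=0$. The cone $\Eff(X)$
contains no line and has dimension at least two, so it is the convex hull of its
boundary. Hence $\Eff(X)=\Nef(X)$. Finally, the connected set $\cC$ meets the
interior of $\Eff(X)$ but not its boundary. So $\cC\subset\Eff(X)$.
\end{proof}

\subsection{The Second Chern Class}

On a Calabi--Yau variety, Riemann--Roch for a Cartier divisor reads
\begin{equation}\label{eq:RR}
\chi(X,D)=\tfrac16D^3+\tfrac1{12}c_2\cdot D .
\end{equation}
The linear form $c_2$ on $N^1(X)$ is given by the second Chern class of any
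resolution that is crepant outside finitely many points of $X$.

\begin{lemma}[Miyaoka \cite{Miy}; Shepherd-Barron--Wilson \cite{SBW}]\label{lem:c2}
Let $X$ be a Calabi--Yau variety. Then $c_2\ge0$ on $\Nef(X)$. If $c_2=0$, then $X$
is the quotient of an abelian threefold by a finite group acting freely in
codimension one.
\end{lemma}

For an ample Cartier divisor $D$ we have $\chi(X,D)=h^0(X,D)$ by Kawamata--Viehweg
vanishing, and $h^0(X,D)\le D^3+3$ because the $\Delta$-genus is non-negative
\cite{Fuj}. This gives the well-known bounds (compare \cite{KW})
\begin{equation}\label{eq:c2bound}
0\le c_2\cdot D\le10D^3+36 .
\end{equation}

Let $\omega=e^{2\pi i/3}$, and let $Z=(\C/\Z[\omega])^3/\langle\omega\rangle$,
where $\omega$ acts as a scalar. This is the orbifold $T^6/\Z_3$. It is a
Calabi--Yau variety with $27$ singular points. Its space $N^1(Z)$ consists of all
Hermitian forms on $\C^3$, and the intersection form is a multiple of the
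determinant. Thus $Z$ realises $\J_3^\C$.

\begin{theorem}\label{thm:magic}
If a Calabi--Yau variety $X$ realises $\J_3^\alg$, then $\alg=\C$ and $X\cong Z$.
In particular, no Calabi--Yau threefold realises an irreducible cubic Jordan
algebra.
\end{theorem}

\begin{proof}
Let $G$ be the identity component of the group of real linear maps preserving $N$.
It is locally isomorphic to $\SL(3,\R)$, $\SL(3,\C)$, $\SU^\star(6)$ or
$E_{6(-26)}$. So it is a non-compact simple Lie group. It preserves $\cC$ and acts
irreducibly on $N^1(X)$.

The cubic form is integral on the lattice of Cartier classes. By the theorem of
Borel and Harish-Chandra \cite{BHC}, the stabiliser $G_\Z\subset G$ of this lattice
has finite covolume. By Borel's density theorem \cite{Bor}, every subgroup of
finite index in $G_\Z$ acts irreducibly on $N^1(X)$ and on its dual.

Let $H$ be an ample Cartier class. By Theorem~\ref{thm:cone}, every element of the
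orbit $G_\Z H$ is an ample Cartier class, and all of them have the same cube. By
\eqref{eq:c2bound}, $c_2$ is bounded on this orbit. The linear forms bounded on the
orbit make up a $G_\Z$-invariant subspace. If $c_2\ne0$, this subspace is the whole
dual space, so the orbit is finite. A subgroup of finite index then fixes $H$,
contrary to irreducibility. Hence $c_2=0$.

By Lemma~\ref{lem:c2}, $X=A/K$ with $A$ abelian and $K$ acting freely in
codimension one. After dividing $A$ by the translations in $K$, we may assume that
$K$ acts faithfully on the tangent space $\C^3$. The space $N^1(X)$ embeds in the
space of $K$-invariant Hermitian forms on $\C^3$. The latter has dimension
$\sum m_i^2$, where the $m_i$ are the multiplicities of the irreducible summands of
$\C^3$. This sum is at most $5$ unless $K$ acts by scalars. Since
$\dim\J_3^\alg\ge6$, it does act by scalars.

The condition $K_X\sim0$ forces these scalars to be cube roots of unity, and
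$H^1(X,\cO_X)=0$ forces $K\ne1$. So $K=\langle\omega\rangle$. Its generator has a
fixed point, which we take as origin. The period lattice of $A$ is then a free
$\Z[\omega]$-module of rank three. Therefore $X\cong Z$, and $\dim N^1(X)=9$ gives
$\alg=\C$.
\end{proof}

\section{Realisations of Reducible Cubic Jordan Algebras}\label{sec:red}

\subsection{Explicit Representatives}\label{sec:examples}

\begin{lemma}\label{lem:examples}
The algebras $\J_\R$ and $\J_{1,n-1}$ with $1\le n\le10$ are realised by
Calabi--Yau threefolds.
\end{lemma}

\begin{proof}
All the threefolds needed are classical.

\medskip\noindent\emph{Case 1: $\J_\R$.} Take a smooth quintic in $\PP^4$.

\medskip\noindent\emph{Case 2: $1\le n\le9$.} Let $B$ be a smooth del Pezzo surface
with $b_2(B)=n$, and put $W=\PP^1\times B$. The system $|-2K_W|$ is ample and free.
Let $X\to W$ be the double cover branched along a smooth member. Then $K_X\sim0$
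and $H^1(\cO_X)=H^1(\cO_W)\oplus H^1(K_W)=0$. The anti-invariant cohomology of $X$
is the compactly supported cohomology of a local system on the complement of the
branch divisor. That complement is smooth and affine, so this cohomology vanishes
below degree three. Hence $H^2(X,\R)=H^2(\PP^1,\R)\oplus H^2(B,\R)$, and the cubic
form is $6sQ(t)$, with $Q$ the intersection form of $B$. The values $n=1,2$ give
the $ST^2$ and $STU$ norms.

\medskip\noindent\emph{Case 3: $n=10$.} Let $S$ be a K3 surface with an Enriques
involution $\iota$, let $T$ be an elliptic curve, and put
$X=(S\times T)/(\iota,-1)$ as in \cite{FHSV}. Then
$H^2(X,\R)=H^2(T,\R)\oplus H^2(S,\R)^\iota$. The cubic form is a positive multiple
of $sQ(t)$, with $Q$ of signature $(1,9)$.
\end{proof}

\subsection{Non-movable Divisors}\label{sec:rigid}

Throughout Sections~\ref{sec:rigid}--\ref{sec:bound}, $X$ is a Calabi--Yau
threefold. For a prime divisor $E$, formula \eqref{eq:RR} gives
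\begin{equation}\label{eq:chiE}
12\chi(\cO_E)=2E^3+c_2\cdot E .
\end{equation}

\begin{lemma}[Wilson \cite{W92,W97,W99}; Gross \cite{G97}; Koll\'ar \cite{K89}]
\label{lem:contr}
Let $\phi:X\to\bar X$ be the birational contraction of an extremal ray.
\begin{enumerate}
\item[(i)] If $\phi$ is small, its flop $X'$ is a Calabi--Yau threefold. There is a
non-empty finite list of non-zero integral classes $\eta_i$ on the ray, possibly
with repetitions, such that for every $D$, with transform $D'$,
\[
D'^3=D^3-\textstyle\sum_i(D\cdot\eta_i)^3,\qquad
c_2(X')\cdot D'=c_2(X)\cdot D+2\sum_iD\cdot\eta_i .
\]
\item[(ii)] If $\phi$ contracts a divisor $E$ to a point, then $E$ is a possibly
non-normal del Pezzo surface, with $\chi(\cO_E)=1$ and $E^3\le9$.
\item[(iii)] If $\phi$ contracts a divisor $E$ to a curve $C$, then $C$ is smooth
and $-K_E$ embeds $E$ as a conic bundle over $C$.
\end{enumerate}
\end{lemma}

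Wilson uses these facts in \cite{W21} to bound $E^3$ and $c_2\cdot E$ for rigid
surfaces. We need a version that also keeps track of the rank of $q_E$.

\begin{lemma}\label{lem:ten}
A non-movable prime divisor $E$ on a Calabi--Yau threefold satisfies
\[
\rk q_E+E^3\le10,\qquad c_2\cdot E\ge-6 .
\]
\end{lemma}

\begin{proof}
Run the minimal model program for $(X,\epsilon E)$ with $\epsilon>0$ small
\cite{KM}. It cannot end, after flops alone, with a nef transform of $E$, since $E$
would then be movable. So finitely many $E$-negative flops lead to a contraction of
$E$. By Lemma~\ref{lem:contr}(i), each flop raises $E^3$ by at least one, changes
$q_E$ by a form of rank one, and lowers $c_2\cdot E$. It therefore suffices to
prove both inequalities when $E$ is contracted by an extremal contraction
$\phi:X\to\bar X$. In that case $N^1(X)=\phi^*N^1(\bar X)\oplus\R E$.

\medskip\noindent\emph{Contraction to a point.} The space $\phi^*N^1(\bar X)$ lies
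in the radical of $q_E$, so $\rk q_E=1$. Both claims follow from
Lemma~\ref{lem:contr}(ii) and \eqref{eq:chiE}.

\medskip\noindent\emph{Contraction to a curve $C$.} The classes $\phi^*L$ with
$L\cdot C=0$ lie in the radical, so $\rk q_E\le2$. Put
$\chi=\chi(\cO_E)=1-g(C)\le1$. We show that
\begin{equation}\label{eq:eight}
E^3\le8\chi .
\end{equation}
This gives $E^3\le8$ and, by \eqref{eq:chiE}, $c_2\cdot E\ge-4\chi\ge-4$.

Write $E\subset\PP(\mathcal V)$ for the conic bundle, with tautological class $\xi$
restricting to $-K_E$. Let $v=\deg\mathcal V=\xi^3$, and let the class of $E$ in
$\PP(\mathcal V)$ be $2\xi$ plus $m$ fibres. Adjunction gives $v+m=2\chi$. The
self-intersection of $E$ in $X$ is thus
\[
E^3=K_E^2=2v+m=4\chi-m .
\]
If the general conic is smooth, the discriminant is a non-zero section of a line
bundle of degree $2v+3m=4\chi+m$. So $m\ge-4\chi$, which is \eqref{eq:eight}.

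Otherwise the general conic is a pair of distinct lines. Their meeting points sweep
out a section $\Sigma$ along which $E$ is singular. Put $k=K_E\cdot\Sigma$. For any
embedding of $E$ as a divisor in a smooth threefold, the normal bundle restricted
to $\Sigma$ equals $\mathcal Ext^1(\Omega^1_E,\cO_E)|_\Sigma$. Comparing the
embeddings in $X$ and $\PP(\mathcal V)$ gives $k=m-2k$, so $m=3k$.

The quadratic part along $\Sigma$ of the equation of $E$ in $X$ is a generically
non-degenerate form $\mathrm{Sym}^2N_{\Sigma/X}\to\cO_X(E)|_\Sigma$. Since
$\deg N_{\Sigma/X}=-2\chi$, its discriminant has degree $p=2k+4\chi\ge0$. Hence
\[
E^3=10\chi-\tfrac32p .
\]
This proves \eqref{eq:eight} for $\chi\le0$. For $\chi=1$, the two lines define a
double cover of $C=\PP^1$, which is connected because $E$ is irreducible. It has at
least two branch points, so $p\ge2$ and $E^3\le7$.
\end{proof}

\subsection{Elliptic Fibrations}\label{sec:fib}

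Let $D$ be a nef divisor on $X$ with $D^3=0$ and $D^2\not\equiv0$.
Kawamata--Viehweg vanishing gives $H^2(X,D)=H^3(X,D)=0$. So, as in \cite{W89,Og},
\begin{equation}\label{eq:h0h1}
h^0(X,D)-h^1(X,D)=\tfrac1{12}c_2\cdot D .
\end{equation}
In particular $D$ is effective if $c_2\cdot D>0$.

\begin{lemma}[Keel--Matsuki--McKernan \cite{KMM}; Nakayama \cite{N88};
Koll\'ar \cite{K86}]\label{lem:fib}\leavevmode
\begin{enumerate}
\item[(i)] An effective nef $\Q$-divisor on $X$ is semiample.
\item[(ii)] Let $f:X\to B$ be a morphism with connected fibres onto a normal
projective surface. Then $B$ has quotient singularities and
$-K_B\sim_\Q\Delta$ for an effective $\Q$-divisor $\Delta$. Moreover
$Rf_*\cO_X\cong\cO_B\oplus\omega_B[-1]$.
\end{enumerate}
\end{lemma}

The last isomorphism gives $H^1(\cO_B)=H^2(\cO_B)=0$. For a Cartier divisor $A$ on
$B$ it also gives $\chi(X,f^*A)=\chi(B,A)-\chi(B,K_B+A)=-K_B\cdot A$. By
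\eqref{eq:RR},
\begin{equation}\label{eq:c2K}
c_2\cdot f^*A=-12K_B\cdot A\qquad\text{for all }A\in N^1(B).
\end{equation}
The next fact is known (compare \cite{G94}). We include a short proof.

\begin{lemma}\label{lem:duval}
If all fibres of $f$ are curves, then $B$ has only Du Val singularities and
$\dim N^1(B)\le10-K_B^2$.
\end{lemma}

\begin{proof}
\'Etale locally near $b\in B$, write $B=U/K$. Here $U$ is a smooth surface, and the
finite group $K$ fixes a point $u$ over $b$ and acts freely elsewhere. Let $Y$ be
the normalisation of $X\times_BU$. Over this neighbourhood, $Y\to X$ is a $K$-cover
which is \'etale outside the curve $f^{-1}(b)$. By purity it is \'etale. Thus $Y$
is smooth, $K$ acts freely on it, and $\omega_Y\cong\cO_Y$ equivariantly.

The map $g:Y\to U$ is equidimensional, hence flat. By \cite{K86} the trace gives an
equivariant isomorphism $R^1g_*\cO_Y\cong\omega_U$. This sheaf is locally free, so
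cohomology commutes with base change. For the scheme-theoretic fibre
$\Phi=g^{-1}(u)$ we get $H^0(\cO_\Phi)=\C$ and $H^1(\cO_\Phi)=\det T_u^*U$. Since
$K$ acts freely on $\Phi$, the virtual representation
$H^0(\cO_\Phi)-H^1(\cO_\Phi)$ is a multiple of the regular one. It has dimension
zero, so it vanishes. Hence $K\subset\SL(2,\C)$, and $b$ is smooth or Du Val.

The minimal resolution of $B$ is therefore crepant, and it has $p_g=q=0$. By
Noether's formula its Picard number is $10-K_B^2$.
\end{proof}

\subsection{The Bound for Lorentzian Spin Factors}\label{sec:bound}

\begin{theorem}\label{thm:bound}
If a Calabi--Yau threefold realises $\J_{1,n-1}$, then $n\le10$.
\end{theorem}

\begin{proof}
Suppose that $n\ge11$. The intersection form has rational coefficients and a unique
linear factor. After a positive rescaling we may therefore assume that $s$ and $Q$
in \eqref{eq:spin} are rational. The hyperplane $V=\{s=0\}$ is then rational, and
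so is the line $\{t=0\}$, which is the radical of $Q$ on $N^1(X)$. Fix a rational
ample class $H=(1;h)$.

\medskip\noindent\emph{Step 1: the non-movable prime divisors.}
Let $E=(a;e)$ be such a divisor. Lemma~\ref{lem:prime}(ii) gives $E^3\ge0$, so
Lemma~\ref{lem:ten} gives $\rk q_E\le10<n$. Hence $a=0$. Let $\mathcal E$ be the
set, possibly empty, of vectors $e$ obtained in this way. For $e\in\mathcal E$,
\begin{equation}\label{eq:e}
\langle e,h'\rangle>0\ \text{ whenever $(1;h')$ is ample},\qquad Q(e)<0 .
\end{equation}
The first inequality is $q_E(1;h')>0$, by \eqref{eq:qE}. If the second failed, then
$3E\cdot(H+\tau E)^2=2\langle e,h+\tau e\rangle$ would be positive for all
$\tau\ge0$, contrary to Lemma~\ref{lem:movable}.

\medskip\noindent\emph{Step 2: the effective cone.}
We claim that
\begin{equation}\label{eq:eff}
\Eff(X)=\Nef(X)+\sum_{e\in\mathcal E}\R_{\ge0}\,(0;e).
\end{equation}
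By Bertini's theorem, a rational class in the interior of $\Mov(X)$ is a positive
multiple of a prime divisor. So $D^3\ge0$ on $\Mov(X)$, by
Lemma~\ref{lem:prime}(ii). By Lemma~\ref{lem:defect}(ii), every movable class that
is not big is nef.

Every class in $\Eff(X)$ is the sum of a movable class and an effective
$\R$-divisor, by divisorial Zariski decomposition \cite{N04}. Hence an extremal ray
of $\Eff(X)$ is either movable or spanned by a non-movable prime divisor. In the
first case it is nef, since it is not big. The cone $\Eff(X)$ is generated by its
extremal rays, and \eqref{eq:eff} follows.

\medskip\noindent\emph{Step 3: a criterion for nefness.}
We claim that
\begin{equation}\label{eq:nef}
D=(s;t)\in\overline{\cC}\quad\text{and}\quad
\langle e,t-sh\rangle\ge0\ \text{ for all }e\in\mathcal E
\quad\Longrightarrow\quad D\text{ is nef}.
\end{equation}
Suppose that $D$ is not nef. Let $\lambda_0>0$ be least such that $D+\lambda_0H$ is
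nef. This class lies in $\cC$, so it has positive cube and is big. For
$0<\lambda<\lambda_0$ close to $\lambda_0$, the class $D+\lambda H$ is big and is
negative on some irreducible curve $C$. Then $D\cdot C<0$. By \eqref{eq:eff} there
is a non-movable prime divisor $E=(0;e)$ with $E\cdot C<0$. In particular
$C\subset E$.

Consider a class $(0;u)$ with $\langle e,u\rangle=0$. By \eqref{eq:qE}, its
pull-back to a resolution of $E$ has square zero and is orthogonal to $H$. By the
Hodge index theorem it is numerically trivial there. So there are real numbers
$\alpha,\beta$ with
\[
(r;u)\cdot C=\alpha r+\beta\langle e,u\rangle\qquad\text{for all }(r;u).
\]
From $E\cdot C=\beta Q(e)<0$ and \eqref{eq:e} we get $\beta>0$. Therefore
\[
D\cdot C=s\,(H\cdot C)+\beta\langle e,t-sh\rangle\ge0 ,
\]
a contradiction. This proves \eqref{eq:nef}.

\medskip\noindent\emph{Step 4: $V$ is spanned by semiample classes.}
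By Lemma~\ref{lem:fib}(i), it is enough to span $V$ by effective nef rational
classes. Let $\mathcal K$ be the set of classes $(0;h')$ with $(1;h')$ ample. It is
a non-empty open subset of $V$. Its elements are nef by \eqref{eq:e} and
\eqref{eq:nef}, and they satisfy $D^3=0$ and $D^2\not\equiv0$. There are three
cases.

\smallskip
(a) \emph{The form $c_2$ is not identically zero on $V$.} It is non-negative on the
open set $\mathcal K$, hence positive there. By \eqref{eq:h0h1}, all rational
classes in $\mathcal K$ are effective.

\smallskip
(b) \emph{The form $c_2$ vanishes on $V$, and no non-negative combination of
elements of $\mathcal E$ lies in $L^+$.} We have $c_2\ne0$, since otherwise
Lemma~\ref{lem:c2} would give $\dim N^1(X)\le9$. So $c_2$ is a positive multiple of
$s$.

By separation of convex cones there is a non-zero $t_0\in\overline{L^+}$ with
$\langle e,t_0\rangle\le0$ for all $e\in\mathcal E$. We may take $t_0$ not
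proportional to $h$; by \eqref{eq:e} this is automatic unless $\mathcal E$ is empty.
The ray $h-\mu t_0$, $\mu>0$, leaves $L^+$ at a non-zero null vector $t_1$, and
$\langle e,t_1-h\rangle\ge0$ for all $e\in\mathcal E$. Let $t$ be a null vector so
close to $t_1$ that $(1;h+2(t-t_1))$ is ample. Then \eqref{eq:e} gives
\[
\langle e,2t-h\rangle=2\langle e,t_1-h\rangle+\langle e,h+2(t-t_1)\rangle>0 ,
\]
and hence also $\langle e,t\rangle>0$. By \eqref{eq:nef}, the classes $(0;t)$,
$P=(1;2t)$ and $P'=(1;4t)$ are nef.

Since $n\ge5$, Meyer's theorem \cite{Ser} gives a rational null vector of $Q$, so
rational null vectors are dense in the null cone. The rational vectors $t$ as above
therefore span $V$. Fix one of them. Both $P$ and $P'$ have cube zero, non-zero
square and positive intersection with $c_2$. They are semiample, by
\eqref{eq:h0h1} and Lemma~\ref{lem:fib}(i). Their sum also has cube zero, so it
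defines a fibration $f:X\to B$ over a surface, and both are pulled back from $B$.
Hence a positive multiple of $(0;t)=\frac12(P'-P)$ equals $f^*A$, with $A$ a nef
Cartier divisor and $A\not\equiv0$. By Lemma~\ref{lem:fib}(ii),
$h^2(B,A)=h^0(B,K_B-A)=0$, and so
\[
h^0(B,A)\ge\chi(B,A)=1+\tfrac12A\cdot(A+\Delta)\ge1 .
\]
Thus $(0;t)$ is effective.

\smallskip
(c) \emph{The form $c_2$ vanishes on $V$, and a non-negative combination of some
distinct $e_1,\dots,e_r\in\mathcal E$ lies in $L^+$.} The symmetric rational matrix
$M=(\langle e_i,e_j\rangle)$ has a positive eigenvalue. Its off-diagonal entries are
non-negative, because $E_i\cdot E_j\cdot H\ge0$ for distinct prime divisors. By the
Perron--Frobenius theorem, its largest eigenvalue has an eigenvector with
non-negative entries. The rational polyhedral cone $\{x\ge0,\ Mx\ge0\}$ therefore
contains a rational point with $x^{\mathsf T}Mx>0$. For this point,
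$P=(0;\sum x_ie_i)$ is effective, and $\sum x_ie_i\in L^+$. It is nef by
\eqref{eq:nef}. So $P$ defines a fibration $f:X\to B$ over a surface.

Choose a sufficiently ample Cartier divisor $A$ on $B$ with $f^*A$ proportional to
$P$. Let $C\in|A|$ be general, and put $S=f^{-1}(C)$, a smooth elliptic surface.
Serre duality and Lemma~\ref{lem:fib}(ii) give
\[
h^1(\cO_S)=h^2(X,-S)=h^1(X,S)=h^0(B,K_B+A)=g(C).
\]
Hence $\Pic^0(S)=f^*\Pic^0(C)$.

Now let $D\in\mathcal K$ be rational. The cubic form vanishes on $V$, so $D|_S$ has
square zero and degree zero on the fibres. Also $D\cdot S\cdot H>0$. By the Hodge
index theorem, $D|_S$ is numerically a positive multiple of a fibre. For $k$ large
and divisible, $kD|_S$ is therefore the pull-back of a divisor of large degree on
$C$, and $H^0(S,kD+S)\ne0$. In the exact sequence
\[
H^0(X,kD+S)\longrightarrow H^0(S,kD+S)\longrightarrow H^1(X,kD),
\]
the last group has dimension $h^0(X,kD)$, by \eqref{eq:h0h1}. So $kD+S$ or $kD$ is
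effective. As $D$ varies, these nef classes, together with $S$, span $V$.

\medskip\noindent\emph{Step 5: the base surface.}
Choose a basis of $V$ consisting of semiample classes. Their sum $(0;t)$ has
$Q(t)>0$, so it defines a fibration $f:X\to B$ over a surface. Every member of the
basis is pulled back from $B$, and $H$ is not. Thus
\[
f^*N^1(B)=V,
\]
and $V$ is exactly the space of classes of degree zero on the general fibre.

If a prime divisor $E$ were mapped to a point, $V$ would lie in the radical of
$q_E$. This would give $\rk q_E\le1$, contrary to Lemma~\ref{lem:prime}(ii). So all
fibres are curves, and Lemma~\ref{lem:duval} gives
\[
K_B^2\le10-n<0 .
\]
Hence $-K_B$ is not nef, and there is an irreducible curve $\Sigma\subset B$ with
$K_B\cdot\Sigma>0$. Since $-K_B\sim_\Q\Delta\ge0$, we have $\Sigma^2<0$.

Let $E$ be a prime component of $f^*\Sigma$. It maps onto $\Sigma$ and misses the
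general fibre, so its class lies in $V=f^*N^1(B)$. It therefore has degree zero on
every curve in a fibre. The fibres are connected, so $E$ contains every fibre that
it meets. Thus $f^*\Sigma=mE$ for some $m>0$.

Movable classes satisfy $D^2\cdot H\ge0$, whereas $E^2\cdot H<0$ because
$\Sigma^2<0$. So $E$ is not movable. By \eqref{eq:c2K}, $c_2\cdot E<0$. Since
$E^3=0$, formula \eqref{eq:chiE} shows that $c_2\cdot E$ is divisible by $12$. Hence
$c_2\cdot E\le-12$, which contradicts Lemma~\ref{lem:ten}.
\end{proof}

\begin{remark}
Cases (b) and (c) of Step 4 would also follow from the generalised abundance
theorem announced in \cite{OAI}. The proof above does not use it.
\end{remark}

\begin{remark}
Smoothness is needed in Theorem~\ref{thm:bound}. There are K3 surfaces $S$ with a
non-symplectic involution $\iota$ whose invariant lattice has any given rank
$1\le n\le20$ \cite{Nik}. The quotients $(S\times T)/(\iota,-1)$, left unresolved,
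are Calabi--Yau varieties realising $\J_{1,n-1}$.
\end{remark}

\subsection{The Classification and the Freudenthal Triple Systems}

Theorem~\ref{thm:magic}, Lemma~\ref{lem:examples} and Theorem~\ref{thm:bound}
together give our main result.

\begin{theorem}\label{thm:main}
A Euclidean cubic Jordan algebra is realised by a Calabi--Yau threefold if and only
if it is one of the following:
\begin{enumerate}
\item $\J_\R=\R$, with $h^{1,1}=1$;
\item $\J_{1,n-1}=\R\oplus\Gamma_{1,n-1}$ for $1\le n\le10$, with $h^{1,1}=n+1$.
\end{enumerate}
\end{theorem}

Suppose that a Calabi--Yau threefold $X$ realises $\J$. Poincar\'e duality and the
trace form identify $H^4(X,\R)$ with $\J$. The even cohomology thus becomes the FTS
\[
H^0\oplus H^6\oplus H^2\oplus H^4\cong\R\oplus\R\oplus\J\oplus\J=\FTS(\J),
\]
whose real orbits in the reducible case are classified in \cite{BDFMR}. It is the
space of black hole charges of type IIA string theory on $X$, and $\Aut(\FTS(\J))$
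is the duality group of the large-volume $D=4$ supergravity.

\begin{corollary}
The Freudenthal triple systems arising in this way are exactly $\FTS(\J_\R)$ and
$\FTS(\J_{1,n-1})$ for $1\le n\le10$. The systems with groups $\Sp(6,\R)$,
$\SU(3,3)$, $\SO^\star(12)$ and $E_{7(-25)}$ do not arise.
\end{corollary}

\begin{table}[ht]
\centering
\caption{Euclidean cubic Jordan algebras, the groups of their Freudenthal triple
systems (up to finite groups), and their Calabi--Yau realisations.}
\medskip
\begin{tabular}{llll}
\toprule
$\J$ & $\dim\J$ & $\Aut(\FTS(\J))$ & Calabi--Yau threefold\\
\midrule
$\R$ & $1$ & $\SL(2,\R)$ & quintic\\
$\J_{1,n-1}$, $n\le9$ & $n+1$ & $\SL(2,\R)\times\SO(2,n)$
 & double cover of $\PP^1\times$ del Pezzo\\
$\J_{1,9}$ & $11$ & $\SL(2,\R)\times\SO(2,10)$ & Enriques threefold\\
$\J_{1,n-1}$, $n\ge11$ & $n+1$ & $\SL(2,\R)\times\SO(2,n)$ & none\\
$\J_3^\R$ & $6$ & $\Sp(6,\R)$ & none\\
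$\J_3^\C$ & $9$ & $\SU(3,3)$ & none (only the singular $Z$)\\
$\J_3^{\mathbb H}$ & $15$ & $\SO^\star(12)$ & none\\
$\J_3^{\mathbb O}$ & $27$ & $E_{7(-25)}$ & none\\
\bottomrule
\end{tabular}
\end{table}

\begin{remark}
These results concern the intersection form. They apply to type IIB on a threefold
$Y$ only when $Y$ has a Calabi--Yau mirror, whose intersection form is then the
limiting Yukawa coupling of $Y$. We do not decide whether a threefold without such
a mirror can carry one of the magic variations of Hodge structure of
\cite{BG,FL}. Non-geometric constructions such as \cite{SV,DJK} are not affected.
\end{remark}

\end{document}
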